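\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn}{Definition}

\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal{A}} \newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}} \newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}} \newcommand{\cm}{\mathcal{M}}
\newcommand{\cv}{\mathcal{V}} \newcommand{\cy}{\mathcal{Y}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\N}{\mathbb{N}} \newcommand{\Q}{\mathbb{Q}} \newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}} \newcommand{\EE}{\mathbb{E}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\noindent
{\Large\bf On the existence of Markov processes associated with quasi-regular generalized Dirichlet forms}

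\vspace{7mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\small{\bf Abstract.}
We settle the question whether the regularity or quasi-regularity of a generalized (non-sectorial) Dirichlet form yields an associated Markov process without Stannat's structural condition D3.
Every quasi-regular form is associated with a tight right process on the given state space, and every regular form with a Hunt process.
However, a quasi-regular form need not be associated with any standard process. It is so if and only if D3 holds, and this happens exactly when the domain of the form separates finite measures, rather than only points, outside an exceptional set.
As a consequence we obtain an analytic characterization of the generalized Dirichlet forms which are associated with tight special standard processes.}

\section{Introduction}\label{1}

Dirichlet forms are used to construct Markov processes whose generators are too singular for other methods. The construction rests on two existence theorems. A regular symmetric Dirichlet form is associated with a Hunt process (see \cite{Fu}, \cite{FOT}). A sectorial Dirichlet or semi-Dirichlet form on $L^2(E,m)$ is associated with an $m$-tight special standard process if and only if it is {\it quasi-regular} (see \cite{MR}, \cite{MOR}).

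The {\it generalized Dirichlet forms} of W.~Stannat \cite{St} need no sector condition. They include time-dependent and hypoelliptic operators, and in fact every sub-Markovian $C_0$-semigroup of contractions on $L^2(E,m)$. Quasi-regularity is still necessary for the existence of an $m$-tight special standard process (\cite[IV. Theorem 3.1]{St}). The existence theorem \cite[IV. Theorem 2.2]{St}, however, has a further hypothesis, called D3. It replaces the lattice property of the domain, which is lost together with the sector condition. This theorem remains the usual way to obtain the process; see \cite{CGP} for a recent instance.

Related existence results have a hypothesis of the same kind. Hunt processes are constructed from strictly quasi-regular forms in \cite{Tr} under a condition SD3, which implies D3, and in \cite{PeTr} under D3. The construction for $L^p$-resolvents in \cite{BBR2} uses a core which is an algebra. Without any structural hypothesis a right process is obtained in \cite{BBR1}, but on a larger state space and in a new topology. The following question has therefore been left open:
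\begin{quote}
{\it Does the regularity, or the quasi-regularity, of a generalized Dirichlet form alone imply the existence of an associated (standard) process?}
\end{quote}
It is stated explicitly in \cite[Section 2.1]{PeTr} and \cite[Remark 1]{GiTr}. We answer it in the full generality of \cite{St}.

Quasi-regularity alone always gives an associated $m$-tight right process on $E$, with left limits up to its lifetime (Theorem \ref{right}). This process may jump at the moments when it approaches a certain set $B$. The set $B$ is never visited, but it may have positive capacity, and it accounts for the whole difference between the polar sets and the sets of capacity zero. Our main result (Theorem \ref{main}) says that a standard process exists if and only if $B$ has capacity zero, and that this is equivalent to D3 and to SD3. So these sufficient conditions are also necessary. They are moreover equivalent to a much simpler one. The third axiom of quasi-regularity asks that countably many functions from the domain separate {\it points} outside an exceptional set, and one has to ask instead that they separate {\it finite measures}.

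Section \ref{3} contains the applications. In subsection \ref{3.1} we see that after this single change in the axioms the characterization from \cite{MR} and \cite{MOR} holds without sector condition. We also show that D3 is superfluous whenever the domain contains the usual test functions, even if they are not dense in it. In subsection \ref{3.2} we prove that every regular generalized Dirichlet form is associated with a Hunt process. In subsection \ref{3.3} we give a quasi-regular form on $[-1,1]$ with which no standard process is associated, although its sectorial part is a regular symmetric Dirichlet form with compact resolvent.

The proofs use the Ray--Knight compactification (\cite{Ra}, \cite{Kn}, \cite{Ge}), which was applied to Dirichlet forms already in \cite{Fu}. In \cite{MR} and \cite{St} a Ray cone of quasi-continuous functions is built on $E$, and this is where the lattice property or D3 enters. We build the compactification from $m$-classes of functions, and we allow points of $E$ to be branch points. The technique of keeping the left limits of the compactified process inside the state space by a nest of compact sets is that of \cite{BeBo} and \cite[Proposition 2.4]{BeTr}. For the relation between quasi-continuity and left limits of paths see also \cite{LJ}.

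\section{Right processes and their standardness}\label{2}

We work in the framework of \cite{St}. Let $E$ be a Hausdorff space whose Borel $\sigma$-algebra is generated by the continuous functions. Let $m\neq 0$ be a $\sigma$-finite measure on $E$ such that $\ch=L^2(E,m)$ is separable, and put $\ch_b=\ch\cap L^\infty(E,m)$. The letter $c$ denotes constants whose value may change.

Let $(\ca,\cv)$ be a coercive closed form on $\ch$, with $\|u\|_\cv^2=\ca(u,u)+(u,u)$. Let $(\Lambda,D(\Lambda))$ generate a $C_0$-semigroup of contractions on $\ch$ which restricts to a $C_0$-semigroup on $\cv$. The operator $\Lambda:D(\Lambda)\cap\cv\to\cv'$ is closable, and $\cf$ denotes the domain of its closure, with the graph norm. Put
$$
\ce(u,v)=\ca(u,v)-\langle\Lambda u,v\rangle,\quad \ce_\al(u,v)=\ce(u,v)+\al(u,v),\qquad u\in\cf,\ v\in\cv .
$$
By \cite[Chapter I]{St} there is a strongly continuous contraction resolvent $(G_\al)_{\al>0}$ on $\ch$ with $\ce_\al(G_\al f,v)=(f,v)$. Each $G_\al:\ch\to\cf$ is continuous with dense range, and
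\begin{equation}\label{basic}
\|u\|_\cv^2\le\ce_1(u,u),\qquad |\ce_1(u,v)|\le c\|u\|_\cf\|v\|_\cv,\qquad u\in\cf,\ v\in\cv .
\end{equation}
We assume throughout that $\ce$ is a {\it generalized Dirichlet form}, i.e. that $(G_\al)_{\al>0}$ is sub-Markovian. The corresponding semigroup is denoted by $(T_t)_{t\ge0}$.

An element $w\ge0$ of $\ch$ is {\it $1$-excessive} if $\al G_{\al+1}w\le w$ for all $\al>0$, or equivalently $e^{-t}T_tw\le w$ for all $t>0$. If $f\in\ch$ has a $1$-excessive majorant, then it has a smallest one, denoted by $e_f$. We fix a bounded function $\varphi>0$ such that $\lambda=\varphi\cdot m$ is a probability measure, and we put
$$
h=G_1\varphi,\qquad h_U=e_{h1_U}\quad\mbox{for open }U\subset E.
$$
Note that $h>0$ $m$-a.e., since $G_\al\varphi\le h$ for $\al\ge1$ and $\al G_\al\varphi\to\varphi$.

An increasing sequence $(F_k)_{k\ge1}$ of closed sets is a {\it nest} if $\lambda(h_{E\setminus F_k})\to0$; this does not depend on $\varphi$ (\cite[III. Proposition 2.10]{St}). A set is {\it exceptional} if it is disjoint from all members of some nest, and ``q.e.'' means outside an exceptional set. A function is {\it quasi-continuous} (q.c.) if its restriction to each member of some nest is continuous. We always take q.c. functions to be Borel. We use the following facts from \cite[Chapter III]{St}.
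\begin{itemize}
\item[(N1)] Given countably many nests, there is a nest each of whose members is contained in some member of every given nest. Exceptional sets are $m$-negligible. Two q.c. functions which agree $m$-a.e. agree q.e.
\item[(N2)] If $v_l\to v$ in $\cf$ and each $v_l$ has a q.c. version, then a subsequence of these versions converges to a q.c. version of $v$, uniformly on each member of some nest.
\end{itemize}
If a version $\widetilde h$ of $h$ is continuous on each member of a nest $(F_k)$, then
\begin{equation}\label{cut}
F_k':=F_k\cap\{\widetilde h\ge 1/k\},\ k\ge1,\quad\mbox{is again a nest,}
\end{equation}
because $h_{E\setminus F_k'}\le h_{E\setminus F_k}+h\wedge\frac1k$.

The next estimate is known. We include its proof, which is the penalization argument from \cite[III.1]{St}.

\begin{lemma}\label{major}
For every $v\in\cf$ the element $e_{|v|}$ exists and $\|e_{|v|}\|_\ch\le c\|v\|_\cf$.
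\end{lemma}

\begin{proof}
For $\beta>0$ the map $w\mapsto\beta G_{1+\beta}(w\vee v)$ is a strict contraction of $\ch$. Its fixed point satisfies $w_\beta=\beta G_1((v-w_\beta)^+)$, so it is $1$-excessive and $\ce_1(w_\beta,w_\beta-v)=-\beta\|(v-w_\beta)^+\|_\ch^2$. By (\ref{basic}),
$$
\|w_\beta-v\|_\cv^2+\beta\|(v-w_\beta)^+\|_\ch^2\le-\ce_1(v,w_\beta-v)\le c\|v\|_\cf\|w_\beta-v\|_\cv .
$$
Hence $\|w_\beta\|_\ch\le c\|v\|_\cf$, and $(v-w_\beta)^+\to0$ as $\beta\to\infty$. A weak cluster point of $(w_\beta)$ is thus a $1$-excessive majorant of $v$ with norm at most $c\|v\|_\cf$. Add to it the corresponding majorant of $-v$.
\end{proof}

The form $\ce$ is {\it quasi-regular} (\cite[IV. Definition 1.7]{St}) if it satisfies:
\begin{itemize}
\item[(Q1)] There is a nest of compact sets.
\item[(Q2)] The elements of $\cf$ having a q.c. version are dense in $\cf$.
\item[(Q3)] Countably many q.c. functions from $\cf$ separate the points outside some exceptional set.
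\end{itemize}
By (N2), condition (Q2) implies that every $u\in\cf$ has a q.c. version $\widetilde u$. We shall compare the following three conditions. The first is from \cite[IV.2]{St}, the second is from \cite{Tr}, and the third is a strengthening of (Q3).
\begin{itemize}
\item[(D3)] There is a linear subspace $\cy\subset\ch_b$ such that $\cy\cap\cf$ is dense in $\cf$, $\lim_{\al\to\infty}e_{\al G_\al u-u}=0$ in $\ch$ for all $u\in\cy$, and the closure of $\cy$ in $L^\infty(E,m)$ is stable under $u\mapsto u\wedge a$ for all $a\ge0$.
\item[(SD3)] There is an algebra $\cg\subset\ch_b$ such that $\cg\cap\cf$ is dense in $\cf$ and $\lim_{\al\to\infty}e_{\al G_\al u-u}=0$ in $\ch$ for all $u\in\cg$.
\item[(Q3$^*$)] There are bounded q.c. functions $v_i\in\cf$, $i\in\N$, and an exceptional Borel set $N$, such that two finite measures $\nu,\nu'$ on $E\setminus N$ coincide whenever $\nu(v_i)=\nu'(v_i)$ for all $i$.
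\end{itemize}
Condition (SD3) implies (D3), by polynomial approximation of $t\mapsto t\wedge a$ (cf. \cite[Proposition 2.1]{PeTr}).

For processes we use the terminology of \cite[IV.1]{MR}. A {\it right process} $X$ on $E$, with cemetery $\Delta$ and lifetime $\zeta$, is a normal Markov process with Borel transition function and right continuous paths, which is strong Markov with respect to a right continuous filtration $(\cm_t)$. Functions on $E$ vanish at $\Delta$. The process is {\it $m$-tight} if the entry times of the complements of some increasing sequence of compact metrizable sets have $\PP^\lambda$-a.s. a limit $\ge\zeta$. It is {\it $m$-standard} if $\PP^\lambda$-a.s. it has left limits in $E$ on $(0,\zeta)$, and $X_{\tau_n}\to X_\tau$ $\PP^\lambda$-a.s. on $\{\tau<\zeta\}$ for all stopping times $\tau_n\nearrow\tau$ of the completed natural filtration. It is {\it $m$-special standard} if moreover $X_\tau$ is measurable with respect to $\bigvee_n\cm_{\tau_n}$, and {\it special standard} if all this holds for every initial law in place of $\lambda$.

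Let $(R_\al)_{\al>0}$ be the resolvent of $X$. We say that $X$ is {\it associated} with $\ce$ if $R_\al f$ is a version of $G_\al f$ for all $\al>0$ and all bounded Borel $f\in\ch$. It is {\it properly associated} if these versions are q.c. A Borel set is {\it $m$-polar} if $\PP^\lambda$-a.s. it is not visited at any time $t\ge0$.

\medskip
We next recall the facts on Ray processes which we need (see \cite[Sections 3, 5 and 9]{Ge}). Let $K$ be a compact metric space. Let $(V_\al)_{\al>0}$ be a Markovian resolvent of kernels on $K$ which maps $C(K)$ into itself, such that $V_1(C(K))$ separates the points of $K$. Then $(V_\al)_{\al>0}$ is a Ray resolvent, and it has the following properties.
\begin{itemize}
\item[(R1)] There is a semigroup $(P_t)_{t\ge0}$ of Markovian kernels such that, for $g\in C(K)$ and $z\in K$, the function $t\mapsto P_tg(z)$ is right continuous with Laplace transform $\al\mapsto V_\al g(z)$. The set $D=\{z\,|\,P_0(z,\cdot)=\delta_z\}$ is Borel and carries all measures $P_t(z,\cdot)$. The points of $K\setminus D$ are called {\it branch points}.
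\item[(R2)] On the space $\Omega$ of c\`adl\`ag paths in $K$ there are laws $\PP^z$, $z\in K$, under which the coordinate process $Y$ is strong Markov for the usual augmented filtration $(\cm_t)$, has the semigroup $(P_t)$ and the initial law $P_0(z,\cdot)$, and a.s. takes all its values in $D$. The restriction of $Y$ to $D$ is a right process. For bounded Borel $f$, the function $t\mapsto V_\al f(Y_t)$ is a.s. right continuous.
\item[(R3)] Let $\tau_n\nearrow\tau$ be stopping times and put $Y^*=\lim_nY_{\tau_n}$ on $\{\tau<\infty\}$. Then for every initial law and every positive Borel function $f$,
$$
\EE\Big[f(Y_\tau)1_{\{\tau<\infty\}}\,\Big|\,\bigvee_n\cm_{\tau_n}\Big]=P_0f(Y^*)1_{\{\tau<\infty\}} .
$$
\end{itemize}

We attach such a resolvent to $\ce$, for the moment without assuming quasi-regularity. Choose a total sequence $(f_n)_{n\ge0}$ in $\ch$ with $0\le f_n\le\varphi$ and $f_0=\varphi$. Let $\cz_0$ be the smallest $\Q$-algebra in $\ch_b$ which contains all $G_1f_n$ and is stable under $G_2$. It is countable. Since $h$ is bounded and $G_2h\le h$, every $g\in\cz_0$ satisfies $|g|\le ch$ for some $c$. Let
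$$
\{u_n\,|\,n\ge0\}=\{G_1f_n\,|\,n\ge0\}\cup G_2(\cz_0),\qquad u_0=h .
$$
The sequence $(u_n)$ is total in $\cf$. The $\Q$-algebra which it generates is contained in $\cz_0$ and is stable under $G_2$, so it equals $\cz_0$. By the resolvent equation, $u_n=G_1g_n$ with $g_n\in\ch_b$.

Take Borel versions and put $j=(u_n)_{n\ge0}:E\to\R^\N$. Let $K$ be the union of the support of $m\circ j^{-1}$ and the origin, which we denote by $\Delta$. The set $K$ is compact and does not depend on the versions. We fix a metric $d$ on it. The isometry $f\mapsto f\circ j$ maps $L^2(K,m\circ j^{-1})$ onto $\ch$, because its range contains all $u_n$. We identify the two spaces. Accordingly we write $m$ and $\lambda$ also for the image measures, $u_n$ for the coordinate functions on $K$, and $h$ for $u_0$. Since $|u_n|\le c_nh$ on $K$, we have $K\setminus\{\Delta\}=\{h>0\}$. Thus $m$ is a Radon measure on $K\setminus\{\Delta\}$, and $m(\{\Delta\})=0$.

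\begin{prop}\label{ray}
There is a Ray resolvent $(V_\al)_{\al>0}$ on $K$, with $\Delta$ as a trap, which has the following properties.
\begin{itemize}
\item[(i)] $P_0u_n=u_n$ for all $n$, and $e^{-t}P_th\le h$ for all $t\ge0$, everywhere on $K$.
\item[(ii)] If $f\in\ch$ is a Borel function on $K$ with $f(\Delta)=0$, then $P_tf$ is a version of $T_tf$ and $V_\al f$ is a version of $G_\al f$. Moreover $m(K\setminus D)=0$.
\item[(iii)] If $g\in C(K)$, then $\al V_\al g\to g$ as $\al\to\infty$, uniformly on compact subsets of $D$.
\end{itemize}
\end{prop}

\begin{proof}
Extend the operators $G_\al$ by continuity to the closure of $\ch_b$ in $L^\infty(E,m)$. The closure $\cz$ of $\cz_0$ is stable under $G_2$. If it is stable under $G_\beta$, then it is stable under $G_\al=\sum_{k\ge0}(\beta-\al)^kG_\beta^{k+1}$ for $0<\al<2\beta$. So it is stable under all $G_\al$.

By the Stone--Weierstrass theorem, $g\mapsto g\circ j$ is an isometric order isomorphism from $\{g\in C(K)\,|\,g(\Delta)=0\}$ onto $\cz$. Therefore $(G_\al)$ induces a sub-Markovian resolvent of kernels on $K\setminus\{\Delta\}$. We put the missing mass at $\Delta$ and let $\Delta$ be a trap. This gives a Markovian resolvent $(V_\al)$ on $K$ which preserves $C(K)$. From $\al G_\al u_n-u_n=G_\al(u_n-g_n)$ we get
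\begin{equation}\label{unif}
\lim_{\al\to\infty}\al V_\al u_n=u_n\quad\mbox{uniformly on }K .
\end{equation}
Hence $V_1(C(K))$, which equals $V_\al(C(K))$ for all $\al$, separates the points of $K$.

$(i)$ The first assertion follows from (\ref{unif}). For the second, note that $h$ is the uniform limit of $\al V_{\al+1}h=V_1(\al(h-\al V_{\al+1}h))$, and that $h-\al V_{\al+1}h\ge0$.

$(ii)$ Let $g$ be continuous with compact support in $K\setminus\{\Delta\}$, and let $0\le\psi\in\ch\cap L^1$. The functions $t\mapsto\int\psi P_tg\,dm$ and $t\mapsto(\psi,T_tg)$ are bounded and right continuous with the same Laplace transform, so they are equal. Thus the measures $(\psi\cdot m)P_t$ and $(T_t^*\psi)\cdot m$ coincide on $K\setminus\{\Delta\}$, which gives the first assertion. For $t=0$ it shows that $P_0g=g$ $m$-a.e. for all $g\in C(K)$, so $m(K\setminus D)=0$.

$(iii)$ Let $z_i\to z\in D$ and $\al_i\to\infty$, and suppose that $\al_iV_{\al_i}(z_i,\cdot)$ converges weakly to $\nu$. It suffices to show that $\nu=\delta_z$. For $g\in C(K)$ we have $\al V_\al V_\beta g\to V_\beta g$ uniformly, hence $\nu(\beta V_\beta g)=\beta V_\beta g(z)$. Letting $\beta\to\infty$ we get $\nu P_0=\delta_z$. So $P_0(y,\cdot)=\delta_z$ for $\nu$-a.e. $y$. For such $y$ assertion $(i)$ gives $u_n(y)=u_n(z)$ for all $n$, i.e. $y=z$.
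\end{proof}

{\it For the rest of this section $\ce$ is quasi-regular}, and $j$ is defined by q.c. versions of the $u_n$.

\begin{lemma}\label{embed}
There is a nest $(E_k)$ of compact sets such that $j$ is continuous on each $E_k$ and maps $E_0:=\bigcup_{k\ge1}E_k$ injectively into $K\setminus\{\Delta\}$.
\end{lemma}

\begin{proof}
By (N2), each function from (Q3) is q.e. the limit of linear combinations of the $\widetilde u_n$. So $j$ is injective outside an exceptional set. By (Q1) and (N1) there is a nest of compact sets, on each of which $j$ is continuous and on whose union it is injective. Intersecting its members with $j^{-1}(K)$ changes them only by $m$-negligible sets, so we still have a nest of compact sets. Now apply (\ref{cut}).
\end{proof}

From now on we identify $E_0$ with $j(E_0)\subset K$. The topologies of $E$ and $K$ agree on each $E_k$, which is therefore metrizable, and they induce the same Borel sets on $E_0$. A function on $E$ is regarded as a function on $K$ by restricting it to $E_0$ and extending it by zero. The exceptions are the $u_n$ and their linear combinations, which remain the continuous functions on $K$ introduced above.

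Limits of paths are taken in $K$ unless stated otherwise, and $\omega(0-)=\omega(0)$. Expressions containing the factor $e^{-\tau}$ are zero when $\tau=\infty$. For a compact set $F\subset K\setminus\{\Delta\}$ let
$$
\sigma_F=\inf\{t\ge0\,|\,Y_t\notin F\cup\{\Delta\}\}.
$$

\begin{defn}
Let $(F_k)$ be an increasing sequence of compact sets with $F_k\subset E_k$. A path $\omega\in\Omega$ is {\rm confined by $(F_k)$} if for every $t\ge0$:
\begin{itemize}
\item[(a)] if $\omega(t-)=\Delta$ or $\omega(t)=\Delta$, then $\omega=\Delta$ on $[t,\infty)$;
\item[(b)] if $\omega(t-)\ne\Delta$, then $\sigma_{F_k}(\omega)>t$ for some $k$.
\end{itemize}
\end{defn}

All values and left limits of a confined path lie in $\bigcup_kF_k\cup\{\Delta\}$. Let $\zeta$ be its entry time of $\Delta$. On each compact subinterval of $[0,\zeta)$ the path stays in a single $F_k$. So it is right continuous also in the topology of $E$, and on $(0,\zeta)$ it has the same left limits in $E$ as in $K$.

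\begin{prop}\label{nests}
Let $(F_k)$ be as in the definition. The paths confined by $(F_k)$ form a Borel subset of $\Omega$ which is stable under the shifts. It has $\PP^\lambda$-measure one if and only if $(F_k)$ is a nest.
\end{prop}

\begin{proof}
Write $\sigma_k=\sigma_{F_k}$ and $\sigma=\lim_k\sigma_k$. The stability under shifts is clear from the definition. Since $\{h=0\}=\{\Delta\}$, condition $(a)$ can be expressed by the values of $h(Y)$ at rational times, so it is a Borel condition. It holds a.s., because $e^{-t}h(Y_t)$ is a positive c\`adl\`ag supermartingale by Proposition \ref{ray} $(i)$.

We claim that for a path satisfying $(a)$, condition $(b)$ is equivalent to the Borel condition
\begin{equation}\label{zero}
\lim_ke^{-\sigma_k}h(\omega(\sigma_k))=0 .
\end{equation}
The limit exists for every $\omega\in\Omega$. If $\sigma=\infty$ both conditions hold, so let $\sigma<\infty$. In view of $(a)$, condition $(b)$ then means that $\omega(\sigma-)=\Delta$. If this is so, then also $\omega(\sigma)=\Delta$, and (\ref{zero}) follows. Conversely, (\ref{zero}) gives $\omega(\sigma_k)\to\Delta$. By $(a)$ and the definition of $\sigma_k$ we have $\omega(\sigma_k)\neq\Delta$ for all $k$. So $\sigma_k<\sigma$ for all $k$, and $\omega(\sigma-)=\Delta$. This proves the claim.

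By bounded convergence it remains to show that for compact $F\subset E_k$
\begin{equation}\label{capacity}
\lambda(h_{E\setminus F})=\EE^\lambda\big[e^{-\sigma_F}h(Y_{\sigma_F})\big].
\end{equation}
Let $w\ge0$ be a Borel version of a $1$-excessive element, with $w(\Delta)=0$. By Proposition \ref{ray} $(ii)$, the law of $Y_t$ under $\PP^\lambda$ is absolutely continuous with respect to $m$ on $K\setminus\{\Delta\}$, and $e^{-t}w(Y_t)$ is a $\PP^\lambda$-supermartingale. Hence
\begin{equation}\label{stop}
\EE^\lambda\big[e^{-\rho}w(Y_\rho)\big]\le\lambda(w)
\end{equation}
for every $i$ and every stopping time $\rho$ with values in $2^{-i}\N\cup\{\infty\}$.

Choose a version $w$ of $h_{E\setminus F}$ such that $w\ge h$ everywhere on the open set $O=K\setminus(F\cup\{\Delta\})$. Let $\rho_i$ be the first time in $2^{-i}\N$ at which $Y$ is in $O$. Then $\rho_i\searrow\sigma_F$, and $\EE^\lambda[e^{-\rho_i}h(Y_{\rho_i})]\le\lambda(w)$ by (\ref{stop}). This gives ``$\ge$'' in (\ref{capacity}).

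For the converse consider the Borel function $w'(z)=\EE^z[e^{-\sigma_F}h(Y_{\sigma_F})]$. Optional stopping of $e^{-t}h(Y_t)$ gives $w'\le h$, and also $e^{-t}P_tw'\le w'$, because $t+\sigma_F\circ\theta_t\ge\sigma_F$. Moreover $w'=h$ on $D\cap O$. So $w'$ is a $1$-excessive majorant of $h1_{E\setminus F}$, and $h_{E\setminus F}\le w'$ $m$-a.e.
\end{proof}

Any nest $(F_k)$ can be replaced by the nest $(F_k\cap E_k)$, to which the proposition applies.

\begin{lemma}\label{paths}
If $v$ is q.c., then $t\mapsto v(Y_t)$ is $\PP^\lambda$-a.s. right continuous. If in addition $v\in\cf$, then for every stopping time $\tau$
\begin{equation}\label{bound}
\EE^\lambda\big[e^{-\tau}|v(Y_\tau)|\big]\le c\|v\|_\cf ,
\end{equation}
where $c$ does not depend on $v$ and $\tau$.
\end{lemma}

\begin{proof}
For the first assertion apply Proposition \ref{nests} to a nest on whose members $v$ is continuous. For the second, choose a version $w$ of $e_{|v|}$ with $w\ge|v|$ everywhere, and apply (\ref{stop}) to the dyadic approximations of $\tau$ from above. Fatou's lemma and Lemma \ref{major} give (\ref{bound}).
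\end{proof}

We can now describe the exceptional sets. They are those which are met neither by the paths nor by their left limits.

\begin{prop}\label{contact}
Let $A\subset E_0$ be a Borel set.
\begin{itemize}
\item[(i)] If $A$ is exceptional, then $\PP^\lambda$-a.s. $Y_t\notin A$ and $Y_{t-}\notin A$ for all $t\ge0$.
\item[(ii)] If $A$ is not exceptional, then there is a set $C\subset A$, compact in $K$, such that the stopping times
$$
\tau_n=\inf\{t\ge0\,|\,d(Y_t,C)<1/n\},\qquad\tau=\lim_n\tau_n,
$$
satisfy $\PP^\lambda(\tau<\infty)>0$. On $\{\tau<\infty\}$ we have $Y^*=\lim_nY_{\tau_n}\in C$.
\end{itemize}
\end{prop}

\begin{proof}
$(i)$ Apply Proposition \ref{nests} to a nest which is disjoint from $A$.

$(ii)$ Let $\Gamma_k$ be the closure in $K$ of $\{Y_t\,|\,t\le k\}$. This is a random compact set, so Choquet's capacitability theorem \cite{Ch} gives
$$
\sup_{C\subset A\ {\rm compact}}\PP^\lambda(\Gamma_k\cap C\ne\emptyset)=\inf_{O\supset A\ {\rm open}}\PP^\lambda(\Gamma_k\cap O\ne\emptyset).
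$$
Suppose that this number is zero for all $k$. Choose open sets $O_k\supset A$ in $K$ with $\PP^\lambda(\Gamma_k\cap O_k\ne\emptyset)\le2^{-k}$, and put $F_k=\bigcup_{1\le l\le k}(E_l\setminus O_l)$. By the Borel--Cantelli lemma, a.s. $\sigma_{F_k}\ge\sigma_{E_k}\wedge k$ for all large $k$. Almost every path is confined by $(E_k)$, hence also by $(F_k)$. By Proposition \ref{nests}, $(F_k)$ is a nest. It is disjoint from $A$, which is a contradiction.

So $\PP^\lambda(\Gamma_k\cap C\ne\emptyset)>0$ for some $k$ and some compact $C\subset A$. On this event $\tau\le k$. The last assertion holds because $d(Y_{\tau_n},C)\le1/n$.
\end{proof}

Let
$$
B:=E_0\setminus D
$$
be the set of branch points which belong to the state space. Our first existence result needs no hypothesis besides quasi-regularity.

\begin{thm}\label{right}
Every quasi-regular generalized Dirichlet form is associated with an $m$-tight right process $X$ on $E$ whose paths have left limits in $E$ on $(0,\zeta)$. Moreover:
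\begin{itemize}
\item[(i)] The set $B$ is $m$-polar. A Borel subset of $E\setminus B$ is $m$-polar if and only if it is exceptional.
\item[(ii)] $R_\al f=\widetilde{G_\al f}$ q.e. on $E\setminus B$, for all $\al>0$ and all bounded Borel $f\in\ch$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Omega^\circ$ be any shift-stable Borel set of paths confined by $(E_k)$ which contains the constant path $\Delta$ and has $\PP^\lambda$-measure one. By Proposition \ref{nests} we may take all confined paths; a smaller set will be used in subsection \ref{3.2}. Put
$$
S=\{z\in D\setminus\{\Delta\}\,|\,\PP^z(\Omega^\circ)=1\}.
$$
This is a Borel subset of $E_0$, and $m(E\setminus S)=0$. Let $z\in S$ and let $\tau$ be a stopping time. By the strong Markov property and the stability under shifts, $\PP^{Y_\tau}(\Omega^\circ)=1$ holds $\PP^z$-a.s. on $\{\tau<\infty\}$. By the optional section theorem, $Y$ therefore stays in $S\cup\{\Delta\}$ at all times, $\PP^z$-a.s.

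Restrict $Y$ to starting points in $S\cup\{\Delta\}$ and to those paths from $\Omega^\circ$ which stay in this set. Then add the points of $E\setminus S$ as traps (this is the trivial extension from \cite[IV.3]{MR}). The resulting process $X$ is normal and strong Markov. Its paths are confined or constant, so they are right continuous in $E$ and have left limits in $E$ on $(0,\zeta)$. It is $m$-tight with respect to $(E_k)$. Since $R_\al f=V_\al f$ on $S$, it is associated with $\ce$ by Proposition \ref{ray} $(ii)$. Under $\PP^\lambda$ the processes $X$ and $Y$ coincide.

$(i)$ The set $B$ is $m$-polar by (R2). The set $E\setminus E_0$ is exceptional and $m$-polar, so it remains to consider Borel sets $A\subset E_0\cap D$. If $A$ is exceptional, it is $m$-polar by Proposition \ref{contact} $(i)$. If not, take $C$ and $\tau$ from Proposition \ref{contact} $(ii)$. Since $P_01_C=1$ on $C$, property (R3) gives
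$$
\PP^\lambda(\tau<\infty,\ Y_\tau\in C)=\PP^\lambda(\tau<\infty)>0 .
$$

$(ii)$ The processes $V_\al f(Y_t)$ and $\widetilde{G_\al f}(Y_t)$ agree $\PP^\lambda$-a.s. at all rational times. They are a.s. right continuous by (R2) and Lemma \ref{paths}. So the set $\{R_\al f\ne\widetilde{G_\al f}\}$ is $m$-polar, and we apply $(i)$.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
For a quasi-regular generalized Dirichlet form $\ce$ the following statements are equivalent.
\begin{itemize}
\item[(i)] The set $B$ is exceptional. In other words, for the process from Theorem \ref{right} the $m$-polar and the exceptional Borel sets are the same.
\item[(ii)] $\ce$ is properly associated with an $m$-tight special standard process.
\item[(iii)] $\ce$ is associated with some $m$-standard process.
\item[(iv)] $\ce$ is properly associated with some right process.
\item[(v)] {\rm (SD3)} holds.
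\item[(vi)] {\rm (D3)} holds.
\item[(vii)] {\rm (Q3$^*$)} holds.
\end{itemize}
\end{thm}

\begin{proof}
The implications $(ii)\Rightarrow(iii)$ and $(ii)\Rightarrow(iv)$ are trivial, $(v)\Rightarrow(vi)$ was noted above, and $(vi)\Rightarrow(iii)$ is contained in \cite[IV. Theorem 2.2]{St}. We show that $(i)$ implies $(ii)$, $(v)$ and $(vii)$, and that each of $(iii)$, $(iv)$ and $(vii)$ implies $(i)$. When $(i)$ is assumed, we replace $(E_k)$ by a smaller nest, so that $E_0\subset D$. This does not affect $K$ and $(V_\al)$.

\smallskip
$(i)\Rightarrow(ii)$. Let $X$ be the process from Theorem \ref{right}. It is properly associated with $\ce$ by assertion $(ii)$ of that theorem. For the remaining properties it suffices to consider initial laws carried by $S$. Let $\tau_n\nearrow\tau$ be stopping times. The paths are confined, so on $\{\tau<\infty\}$ we have $Y^*\in E_0\cup\{\Delta\}\subset D$. By (R3) the conditional law of $Y_\tau$ given $\bigvee_n\cm_{\tau_n}$ is $\delta_{Y^*}$ on this event. Hence
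\begin{equation}\label{qlc}
Y_\tau=\lim_nY_{\tau_n}\ \mbox{ in }K,\quad\mbox{a.s. on }\{\tau<\infty\}.
\end{equation}
In particular $X_\tau$ is $\bigvee_n\cm_{\tau_n}$-measurable. On $\{\tau<\zeta\}$ the path stays in one $E_k$ during $[0,\tau]$, so the convergence also takes place in $E$.

\smallskip
$(i)\Rightarrow(v)$. Let $\cg$ consist of the $m$-classes of all $g\in C(K)$ such that $|g|\le ah$ for some constant $a$. This is an algebra in $\ch_b$ containing all $u_n$, so $\cg\cap\cf$ is dense in $\cf$. Let $g$ be such a function and let $\al\ge2$. Since $\al G_\al h\le\frac{\al}{\al-1}h\le 2h$, we have $|\al G_\al g-g|\le3ah$. With $\varepsilon_{\al,k}=\sup_{E_k}|\al V_\al g-g|$ it follows that
$$
0\le e_{\al G_\al g-g}\le(3ah)\wedge\varepsilon_{\al,k}+3a\,h_{E\setminus E_k},
$$
because the right hand side is a $1$-excessive majorant of $\al G_\al g-g$. By Proposition \ref{ray} $(iii)$, $\varepsilon_{\al,k}\to0$ as $\al\to\infty$. Letting first $\al\to\infty$ and then $k\to\infty$, we obtain $e_{\al G_\al g-g}\to0$ in $\ch$ by dominated convergence.

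\smallskip
$(i)\Rightarrow(vii)$. Take $v_n=u_n1_{E_0}$ and $N=E\setminus E_0$. Let $\nu,\nu'$ be finite measures on $E_0$ with $\nu(u_n)=\nu'(u_n)$ for all $n$. Then $\nu(V_2g)=\nu'(V_2g)$ for $g\in\cz_0$, hence for all $g\in C(K)$ with $g(\Delta)=0$. By the resolvent equation $\nu(\al V_\al g)=\nu'(\al V_\al g)$ for all $\al>0$. Since $E_0\subset D$, letting $\al\to\infty$ gives $\nu(g)=\nu'(g)$. So $\nu=\nu'$.

\smallskip
$(iii)\Rightarrow(i)$. Let $X'$ be an $m$-standard process associated with $\ce$. Let $(p_t')$ and $(p_t)$ be the transition functions of $X'$ and $X$. For bounded continuous $f$ on $E$ and $\psi\in L^1(E,m)$, the functions $t\mapsto\int\psi p_t'f\,dm$ and $t\mapsto\int\psi p_tf\,dm$ are right continuous and have the same Laplace transform. Hence $p_t'f=p_tf$ $m$-a.e., first for these $f$ and then, by the monotone class theorem, for all bounded Borel $f$. As $p_t$ respects $m$-classes, $X'$ and $X$ have the same finite dimensional distributions when started with $\lambda$.

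In particular $X'$ a.s. agrees at all rational times with a path confined by $(E_k)$. By right continuity it agrees with this path at all times. So $X'$, regarded as a process in $K$, has the law $\PP^\lambda$.

Suppose that $B$ is not exceptional, and apply Proposition \ref{contact} $(ii)$ to $A=B$. By (R3) and $P_0h=h$,
$$
\EE^\lambda[h(Y_\tau);\,\tau<\infty]=\EE^\lambda[h(Y^*);\,\tau<\infty]>0 .
$$
Hence $\PP^\lambda(\tau<\zeta)>0$. On this event a.s. $Y_{\tau_n}\to Y^*\in B$ in the topology of $E$, whereas $Y_\tau\in D$. The same then holds for $X'$, and the $\tau_n$ are stopping times for $X'$, since they can be computed from rational times. This contradicts the $m$-standardness of $X'$.

\smallskip
$(iv)\Rightarrow(i)$. Let $X'$ be a properly associated right process, with resolvent $(R_\al')$ and filtration $(\cm'_t)$. Fix $n$, choose a bounded Borel version of $g_n$, and put $v=R_1'g_n$. For every starting point $x$ the bounded martingale
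$$
e^{-t}v(X_t')+\int_0^te^{-s}g_n(X_s')\,ds=\EE^x\Big[\int_0^\infty e^{-s}g_n(X'_s)\,ds\,\Big|\,\cm'_t\Big]
$$
converges in $L^2$ to its initial value $v(x)$ as $t\searrow0$, because the filtration is right continuous. Therefore $kR_k'(v^2)(x)\to v(x)^2$ as $k\to\infty$.

Now $v$ and $u_n$ are q.c. versions of the same element of $\ch$, and so are $R_k'(v^2)$ and $V_k(u_n^2)$ for each integer $k\ge1$. By (N1) we obtain
$$
P_0(u_n^2)=\lim_kkV_k(u_n^2)=u_n^2\quad\mbox{q.e. on }E_0 .
$$
Since also $P_0u_n=u_n$, for q.e. $x\in E_0$ we have $\int(u_n(y)-u_n(x))^2P_0(x,dy)=0$ for all $n$. This means that $x\in D$.

\smallskip
$(vii)\Rightarrow(i)$. Let $v_i$ and $N$ be as in (Q3$^*$), and suppose that $B$ is not exceptional. Then neither is $A=B\setminus N$. Let $\tau$ and $Y^*$ be given by Proposition \ref{contact} $(ii)$. We claim that for every $i$
\begin{equation}\label{bary}
P_0v_i(Y^*)=v_i(Y^*)\quad\PP^\lambda\mbox{-a.s. on }\{\tau<\infty\}.
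\end{equation}
By (N2) there are linear combinations $w_l$ of the $u_n$ which converge to $v_i$ in $\cf$ and q.e. They satisfy $P_0w_l=w_l$. Since $Y^*$ equals $Y_\tau$ or $Y_{\tau-}$, Proposition \ref{contact} $(i)$ gives $w_l(Y^*)\to v_i(Y^*)$ a.s. on $\{\tau<\infty\}$. On the other hand, by (R3) and (\ref{bound}),
$$
\EE^\lambda\big[e^{-\tau}P_0|w_l-v_i|(Y^*)\big]=\EE^\lambda\big[e^{-\tau}|w_l-v_i|(Y_\tau)\big]\le c\|w_l-v_i\|_\cf\longrightarrow0 .
$$
This proves (\ref{bary}). From (R3) and Proposition \ref{contact} $(i)$ we also get $P_0(Y^*,N\cap E_0)=0$ a.s. on $\{\tau<\infty\}$.

Consequently there is a point $x\in B\setminus N$ such that the restriction $\nu$ of $P_0(x,\cdot)$ to $E_0$ is a finite measure on $E\setminus N$ with $\nu(v_i)=v_i(x)$ for all $i$. By (Q3$^*$), $\nu=\delta_x$. But $\nu$ is carried by $D$ and $x\notin D$, a contradiction.
\end{proof}

\begin{rem}
\begin{itemize}
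\item[(a)] If a quasi-regular form is associated with a right process whose paths are continuous on $[0,\zeta)$, then $(iii)$ holds, and hence so do all statements of Theorem \ref{main}.
\item[(b)] By Proposition \ref{ray} $(i)$, a point $x\in B$ is the barycenter of the measure $P_0(x,\cdot)\ne\delta_x$. A linear space of functions may separate points without distinguishing such a measure from $\delta_x$. For a sectorial form this cannot happen, because the bounded elements of the domain form an algebra. This is why the difference between {\rm (Q3)} and {\rm (Q3$^*$)} does not appear in \cite{MR} and \cite{MOR}.
\end{itemize}
\end{rem}

\section{Applications}\label{3}

In this section $\ce$ is a generalized Dirichlet form as at the beginning of section \ref{2}. Quasi-regularity is assumed only where this is said.

\subsection{The forms associated with special standard processes}\label{3.1}

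We first extend the correspondence of \cite{MR} and \cite{MOR} to the non-sectorial case.

\begin{cor}\label{char}
A generalized Dirichlet form is associated with an $m$-tight $m$-special standard process if and only if it satisfies {\rm (Q1)}, {\rm (Q2)} and {\rm (Q3$^*$)}. This is also equivalent to quasi-regularity together with {\rm (D3)}.
\end{cor}

\begin{proof}
A form associated with an $m$-tight $m$-special standard process is quasi-regular by \cite[IV. Theorem 3.1]{St}. Applying (Q3$^*$) to Dirac measures gives (Q3). So each of the three statements implies quasi-regularity, and Theorem \ref{main} applies.
\end{proof}

Condition (D3) is usually verified by finding an algebra of bounded functions which is dense in $\cf$ (\cite[IV. Proposition 2.1]{St}). For a quasi-regular form the density is not needed.

\begin{cor}\label{test}
Let $\ce$ be quasi-regular. Suppose that $\cf$ contains a countable family of bounded q.c. functions which is closed under products and which, outside an exceptional set, separates the points and has no common zero. Then all statements of Theorem \ref{main} hold. This is the case if $E$ is open in $\R^d$ and $C_c^\infty(E)\subset\cf$, or if $E$ is a separable Banach space and $\cf$ contains the bounded smooth cylinder functions.
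\end{cor}

\begin{proof}
Let $(v_i)$ be the family and let $N\supset E\setminus E_0$ be a corresponding exceptional Borel set. The map $(v_i)_i$ is a Borel injection of the standard Borel space $E\setminus N$ into $L\setminus\{0\}$, where $L\subset\R^\N$ is compact. By the Lusin--Souslin theorem it is a Borel isomorphism onto its image. If two finite measures on $E\setminus N$ agree on all $v_i$, then their images agree on all polynomials without constant term. So the images coincide, by the Stone--Weierstrass theorem. Thus (Q3$^*$) holds.
\end{proof}

The conditions (D3) and (SD3) do not involve the topology of $E$, and their equivalence needs no topological hypothesis.

\begin{cor}
For every generalized Dirichlet form, {\rm (D3)} is equivalent to {\rm (SD3)}.
\end{cor}

\begin{proof}
The identification of $\ch$ with $L^2(K,m)$ before Proposition \ref{ray} did not use quasi-regularity. It preserves order, products and $L^\infty$-norms, hence also the two conditions. Regarded as a form on $K$, $\ce$ is quasi-regular, since $K$ is compact and the coordinate functions are continuous, separate the points and are total in $\cf$. Apply Theorem \ref{main} on $K$.
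\end{proof}

\subsection{Regular generalized Dirichlet forms}\label{3.2}

In this subsection $E$ is a locally compact separable metric space, $m$ is a Radon measure with full support, and $E_\Delta$ is the one-point compactification. Let $C_\infty(E)$ be the space of continuous functions vanishing at infinity. We call $\ce$ {\it regular} if $\cf\cap C_\infty(E)$ is dense both in $\cf$ and in $C_\infty(E)$. This includes the definition by functions with compact support. A {\it Hunt process} is a right process which, for every initial law, has left limits in $E_\Delta$ on $(0,\infty)$ and satisfies $X_{\tau_n}\to X_\tau$ in $E_\Delta$ a.s. on $\{\tau<\infty\}$ for all stopping times $\tau_n\nearrow\tau$.

\begin{thm}\label{hunt}
Every regular generalized Dirichlet form is quasi-regular, satisfies {\rm (D3)}, and is properly associated with a Hunt process.
\end{thm}

\begin{proof}
Condition (Q2) is clear. Choose $v_i\in\cf\cap C_\infty(E)$, $i\in\N$, dense in $C_\infty(E)$. They satisfy (Q3$^*$) with $N=\emptyset$. By (N2) there is a nest $(F_k)$ such that, on each $F_k$, a version $\widetilde h$ of $h$ is a uniform limit of functions from $C_\infty(E)$. The members of the nest (\ref{cut}) are then compact, so (Q1) holds. Thus $\ce$ is quasi-regular and all statements of Theorem \ref{main} hold. As in its proof we may assume that $E_0\subset D$.

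Let $\Omega^\circ$ be the set of those paths $\omega$ confined by $(E_k)$ which have the following property:
\begin{equation}\label{exit}
\mbox{if }0<\zeta<\infty\mbox{ and }\omega(\zeta-)=\Delta,\ \mbox{ then }\lim_{t\nearrow\zeta}v_i(\omega(t))=0\mbox{ for all }i .
\end{equation}
This set is stable under shifts. It is Borel, since the limit can be taken along the rationals.

We show that $\PP^\lambda(\Omega^\circ)=1$. Let $w_l$ be linear combinations of the $u_n$ which converge to $v_i$ in $\cf$. Applying (\ref{bound}) to the first time at which $e^{-t}|w_l-v_i|(Y_t)$ exceeds $\varepsilon$, we get
$$
\PP^\lambda\Big(\sup_{t\ge0}e^{-t}|w_l-v_i|(Y_t)>\varepsilon\Big)\le\frac c\varepsilon\|w_l-v_i\|_\cf .
$$
So along a subsequence $w_l(Y_t)\to v_i(Y_t)$ locally uniformly in $t$, a.s. Each $w_l$ is continuous on $K$ and vanishes at $\Delta$. Hence (\ref{exit}) holds a.s.

Construct $X$ as in the proof of Theorem \ref{right} with this set $\Omega^\circ$. It is properly associated with $\ce$ and satisfies (\ref{qlc}) for every initial law carried by $S$. For $\omega\in\Omega^\circ$ and $t>0$, the left limit $\omega(t-)$ in $K$ is also the left limit in $E_\Delta$. Indeed, if $\omega(t-)\ne\Delta$, then $\omega$ stays in one $E_k$ during $[0,t)$. If $\omega(t-)=\Delta$, then either $t>\zeta$, or $t=\zeta$ and (\ref{exit}) shows that $\omega(s)$ leaves every compact subset of $E$ as $s\nearrow t$. So $X$ has left limits in $E_\Delta$, and the convergence in (\ref{qlc}) takes place in $E_\Delta$.
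\end{proof}

\subsection{A quasi-regular form without a standard process}\label{3.3}

Finally we show that the statements of Theorem \ref{main} can fail. We use a boundary condition of the type introduced by W.~Feller \cite{Fe} for his instantaneous return processes (see also \cite{AKK}).

Let $E=[-1,1]$, let $m$ be the Lebesgue measure, and let $0<s<\frac12$. The sectorial part is the regular symmetric Dirichlet form
$$
\ca(u,v)=\int_E\int_E\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{1+2s}}\,dx\,dy,\qquad\cv=H^s(-1,1).
$$
Consider a particle which moves towards $0$ with unit speed and, on arrival, jumps to $-1$ or $1$ with equal probabilities. For $0\le t\le1$ its semigroup is given by
$$
U_tu(x)=\begin{cases}u(x-t\sgn x),&|x|>t,\\[1mm]
\frac12\big(u(1-t+|x|)+u(-1+t-|x|)\big),&|x|\le t .\end{cases}
$$
It leaves $m$ invariant, so it is a Markovian $C_0$-semigroup of contractions on $\ch$. Its generator is $\Lambda u(x)=-\sgn(x)u'(x)$, where $D(\Lambda)$ consists of all $u\in H^1(-1,1)$ with
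\begin{equation}\label{bc}
u(0)=\tfrac12\big(u(-1)+u(1)\big).
\end{equation}

Since $s<\frac12$, extension by zero maps $\cv$ continuously into $H^s(\R)$, and the indicator functions of intervals are uniformly bounded multipliers of $H^s(\R)$ (see \cite[Chapter 1, Section 11]{LM}). Each $U_t$, $0\le t\le1$, is a sum of a fixed number of compositions of such multipliers with translations and reflections. So these operators are uniformly bounded on $\cv$. Being strongly continuous on $\ch$, the semigroup is then weakly continuous on $\cv$, hence strongly continuous on $\cv$. As $\ca$ is a Dirichlet form and $(U_t)$ is sub-Markovian, the form $\ce$ determined by $\ca$ and $\Lambda$ is a generalized Dirichlet form by \cite[I. Proposition 4.7]{St}.

\begin{thm}\label{example}
This form $\ce$ is quasi-regular, but it does not satisfy {\rm (D3)}. It is not associated with any $m$-standard process, and it is not properly associated with any right process.
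\end{thm}

\begin{proof}
For $x<y$ in $E$ let $\psi_{x,y}=\sgn\cdot1_{[x,y]}$. These functions form a bounded subset of $\cv$. For $u\in D(\Lambda)$ we have $\ce(u,1)=0$ by (\ref{bc}), and
\begin{equation}\label{incr}
u(y)-u(x)=-\langle\Lambda u,\psi_{x,y}\rangle=\ce(u,\psi_{x,y})-\ca(u,\psi_{x,y}).
\end{equation}
Hence $\|u\|_\infty\le c\|u\|_\cf$. The space $D(\Lambda)=D(\Lambda)\cap\cv$ is dense in $\cf$. So every $u\in\cf$ has a continuous version, which satisfies (\ref{bc}), (\ref{incr}) and $\ce(u,1)=0$. The function $u(x)=x$ belongs to $\cf$ and separates the points of the compact space $E$. Thus $\ce$ is quasi-regular.

Next we determine the nests. Let $u=G_1f$ with $0\le f\in\ch$. From $\ce(u,1)=0$ we get $\|f\|_{L^1}=\|u\|_{L^1}$. Therefore
$$
|\ce(u,\psi_{x,y})|=|(f-u,\psi_{x,y})|\le2\|u\|_{L^1},\qquad\|u\|_\cv^2\le(f,u)\le\|u\|_\infty\|u\|_{L^1}.
$$
Since $\min u\le\frac12\|u\|_{L^1}$, it follows from (\ref{incr}) that
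$$
\|u\|_\infty\le\tfrac52\|u\|_{L^1}+c\,\|u\|_\infty^{1/2}\|u\|_{L^1}^{1/2},
$$
and hence $\|u\|_\infty\le c\|u\|_{L^1}$. This inequality extends to every $1$-excessive $w$, because $w$ is the increasing limit of $\al G_{\al+1}w=G_1(\al(w-\al G_{\al+1}w))$.

Take $\varphi=\frac12$, so that $h=\frac12$. For every nonempty open set $U$ we have $\|h_U\|_\infty\ge\frac12$, so $\lambda(h_U)$ is bounded below by a positive constant independent of $U$. Consequently every nest satisfies $F_k=E$ for large $k$. So the only exceptional set is the empty one, and every q.c. function is continuous.

By (\ref{bc}), no q.c. function from $\cf$ distinguishes $\delta_0$ from $\frac12(\delta_{-1}+\delta_1)$. Thus (Q3$^*$) fails, and the remaining assertions follow from Theorem \ref{main}.
\end{proof}

\begin{rem}
The same proof works for $\ca=0$ and $\cv=\ch$. The right process from Theorem \ref{right} is then the motion described above, and $\{0\}$ is $m$-polar without being exceptional. Since {\rm (D3)} does not involve the topology, neither form is associated with an $m$-standard process in any other topology for which it is quasi-regular.
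\end{rem}

\begin{thebibliography}{99}

\bibitem{AKK} W.~Arendt, S.~Kunkel, M.~Kunze, Diffusion with nonlocal boundary conditions, {\it J. Funct. Anal.} {\bf 270} (2016), 2483--2507.

\bibitem{BeBo} L.~Beznea, N.~Boboc, On the tightness of capacities associated with sub-Markovian resolvents, {\it Bull. London Math. Soc.} {\bf 37} (2005), 899--907.

\bibitem{BBR1} L.~Beznea, N.~Boboc, M.~R\"ockner, Quasi-regular Dirichlet forms and $L^p$-resolvents on measurable spaces, {\it Potential Anal.} {\bf 25} (2006), 269--282.

\bibitem{BBR2} L.~Beznea, N.~Boboc, M.~R\"ockner, Markov processes associated with $L^p$-resolvents and applications to stochastic differential equations on Hilbert space, {\it J. Evol. Equ.} {\bf 6} (2006), 745--772.

\bibitem{BeTr} L.~Beznea, G.~Trutnau, On the quasi-regularity of non-sectorial Dirichlet forms by processes having the same polar sets, arXiv:1012.2227.

\bibitem{CGP} Z.-Q.~Chen, M.~Grothaus, O.~Pfohl, Hypocoercivity for Hamiltonian diffusions with singular drift, arXiv:2607.02777.

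\bibitem{Ch} G.~Choquet, Theory of capacities, {\it Ann. Inst. Fourier} {\bf 5} (1954), 131--295.

\bibitem{Fe} W.~Feller, Diffusion processes in one dimension, {\it Trans. Amer. Math. Soc.} {\bf 77} (1954), 1--31.

\bibitem{Fu} M.~Fukushima, Dirichlet spaces and strong Markov processes, {\it Trans. Amer. Math. Soc.} {\bf 162} (1971), 185--224.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, M.~Takeda, {\it Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Ge} R.K.~Getoor, {\it Markov Processes: Ray Processes and Right Processes}, Lecture Notes in Math. 440, Springer, 1975.

\bibitem{GiTr} M.~Gim, G.~Trutnau, Conservativeness criteria for generalized Dirichlet forms, arXiv:1605.04846.

\bibitem{Kn} F.~Knight, Note on regularization of Markov processes, {\it Illinois J. Math.} {\bf 9} (1965), 548--552.

\bibitem{LJ} Y.~Le Jan, Quasi-continuous functions and Hunt processes, {\it J. Math. Soc. Japan} {\bf 35} (1983), 37--42.

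\bibitem{LM} J.-L.~Lions, E.~Magenes, {\it Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

\bibitem{MOR} Z.-M.~Ma, L.~Overbeck, M.~R\"ockner, Markov processes associated with semi-Dirichlet forms, {\it Osaka J. Math.} {\bf 32} (1995), 97--119.

\bibitem{MR} Z.-M.~Ma, M.~R\"ockner, {\it Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer, 1992.

\bibitem{PeTr} V.~Peil, G.~Trutnau, Existence and approximation of Hunt processes associated with generalized Dirichlet forms, arXiv:1103.3126.

\bibitem{Ra} D.~Ray, Resolvents, transition functions, and strongly Markovian processes, {\it Ann. of Math.} {\bf 70} (1959), 43--72.

\bibitem{St} W.~Stannat, The theory of generalized Dirichlet forms and its applications in analysis and stochastics, {\it Mem. Amer. Math. Soc.} {\bf 142} (1999), no. 678.

\bibitem{Tr} G.~Trutnau, On Hunt processes and strict capacities associated with generalized Dirichlet forms, {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 8} (2005), 357--382.

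\end{thebibliography}

\end{document}
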